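\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\W}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The sharp range for prime-localized Weinstein subdomains}
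\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Weinstein domain of dimension at least six has a Weinstein subdomain whose wrapped Fukaya category is obtained by inverting any prescribed finite set of primes. Lazarev and Sylvan proved this in dimension at least ten. The statement is false in dimension four, where we prove that the existence of finite-dimensional modules over the wrapped Fukaya category does not depend on the characteristic.

We also determine the wrapped Fukaya categories of all Weinstein subdomains of the cotangent bundle of any closed connected manifold. There is no hypothesis on the dimension, the fundamental group or the Stiefel--Whitney classes, and the complementary cobordism need not be Weinstein.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

A Weinstein subdomain is a neighborhood of a singular exact Lagrangian, so the search for subdomains extends the search for closed exact Lagrangians. In a cotangent bundle the two searches have very different outcomes. Smooth closed exact Lagrangians all have the homotopy type of the base. By contrast, Lazarev and Sylvan \cite{LS} found infinitely many subdomains, indexed by finite sets of primes, when the base has dimension at least five. They showed that these account for all possible wrapped Fukaya categories if the base is also simply connected and spin. They left open the case of low dimensions, the case of infinite fundamental group, and the case of subdomains whose complement is not Weinstein. This paper settles these three questions.

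We call $X_0\subset X$ a \emph{Weinstein subdomain} if it is a sublevel set of the Weinstein Morse function after a Weinstein homotopy of $X$. We call it a \emph{Liouville subdomain} if it is a codimension zero Liouville domain whose Liouville form differs from the ambient one by an exact form. We write $\W(X;R)$ for the $\Z$-graded wrapped Fukaya category over a ring $R$, and omit $R=\Z$. Subdomains inherit grading and orientation data. On a cotangent bundle we use the data given by the fibers. The symbols $\Tw$ and $\Perf$ denote twisted complexes and their idempotent completion. For a set of primes $P$, the \emph{localization away from $P$} of a pre-triangulated category $\cC$ is
\[
\cC[1/P]=\cC\big/\{\cone(p\cdot\mathrm{id}_L)\mid p\in P,\ L\in\cC\}.
\]

Our first result produces subdomains.

\begin{theorem}\label{thm:exist}
Let $X^{2n}$ be a Weinstein domain with $n\ge3$. For each finite set of primes $P$ there is a Weinstein subdomain $X_P\subset X$ whose Viterbo functor induces an equivalence
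\[
\Tw\W(X)[1/P]\cong\Tw\W(X_P).
\]
These subdomains have the following further properties.
\begin{enumerate}
\item The cobordism $X\setminus X_P$ is smoothly trivial, and $X_\varnothing=X$.
\item If $Q\subset P$, then $X_P$ is a Weinstein subdomain of $X_Q$. These inclusions are compatible with composition.
\end{enumerate}
\end{theorem}

For $n\ge5$ this is \cite[Theorem 1.1]{LS}. That theorem also allows $0\in P$, which corresponds to flexibilization and is known for $n\ge 3$ \cite{Laz}. The earlier construction of Abouzaid and Seidel \cite{ASr}, which yields abstract domains rather than subdomains, requires $n\ge6$. Lazarev, Sylvan and Tanaka \cite{LST} later made the construction functorial up to stabilization and subcritical handles, starting from the same disks in dimension $n\ge5$.

The bound $n\ge3$ is optimal, for the following reason. Call a module over $\W(X;k)$ \emph{finite-dimensional} if its value on every object has finite-dimensional cohomology. Closed Lagrangian branes give examples.

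\begin{theorem}\label{thm:four}
Let $X$ be a four-dimensional Weinstein domain, graded by a complex volume form and with trivial background class. If $\W(X;k)$ has a non-zero finite-dimensional module for one algebraically closed field $k$, then it has one for every algebraically closed field.
\end{theorem}

Suppose that such an $X$ contains a closed Lagrangian brane and that $p\in P$. Then $\Tw\W(X)[1/P]$ has a non-zero finite-dimensional module over $\overline\Q$ and vanishes over $\overline\F_p$. So it is not the category of any subdomain of $X$. In particular, Theorem \ref{thm:exist} fails for $T^*S^2$ and every non-empty $P$.

The closest precedent for Theorem \ref{thm:four} is Leverson's theorem \cite{Lev} that the Chekanov--Eliashberg algebra of a Legendrian link has an augmentation to one field if and only if it has one to every field. Representations of higher rank were related to rulings of satellites by Ng and Rutherford \cite{NR} and by Leverson and Rutherford \cite{LR}. Those results allow the representation to have monodromy around the link. A module over $\W(X;k)$ must have trivial monodromy, and this is the main difficulty.

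Our third result is a converse to Theorem \ref{thm:exist} for cotangent bundles.

\begin{theorem}\label{thm:class}
Let $M$ be a closed connected manifold, and let $X$ be a Weinstein domain embedded in $T^*M$ as a Liouville subdomain. Then either $\W(X)\cong0$, or there is a unique finite set of primes $P$ such that the Viterbo functor induces an equivalence
\[
\Perf\big(\Tw\W(T^*M)[1/P]\big)\cong\Perf\W(X).
\]
If $X$ is a Weinstein subdomain, then already $\Tw\W(T^*M)[1/P]\cong\Tw\W(X)$.
\end{theorem}

For Weinstein subdomains and $M$ simply connected and spin, this was proved in \cite{LS}. An observation of Abouzaid recorded there extends it to finite fundamental group and spin universal cover. Together, our three theorems give a complete list.

\begin{corollary}\label{cor:list}
Let $M^n$ be closed and connected. The categories $\Tw\W(X)$ of Weinstein subdomains $X\subset T^*M$ are exactly the following:
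\begin{enumerate}
\item if $n\ge3$, the zero category and $\Tw\W(T^*M)[1/P]$ for all finite sets of primes $P$;
\item if $n\le2$, the zero category and $\Tw\W(T^*M)$.
\end{enumerate}
Up to idempotent completion, the same list holds for Weinstein domains embedded as Liouville subdomains.
\end{corollary}

We do not treat Liouville subdomains that admit no Weinstein structure. For these, the Viterbo functor is not known to be defined on the whole wrapped category.

\subsection{Outline of proofs}\label{ssec:outline}

We use the following theorems of Ganatra, Pardon and Shende.
\begin{itemize}
\item[(W1)] The co-cores of the critical handles generate $\Tw\W(X)$. Removing a Legendrian component of a stop is the quotient by its linking disk \cite{GPSd}.
\item[(W2)] The Viterbo functor of a Weinstein subdomain $X_0\subset X$ is the quotient by the co-cores of the critical handles of $X\setminus X_0$ \cite{GPSd}.
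\item[(W3)] Gluing Weinstein sectors gives a homotopy pushout of the categories $\Perf\W$ \cite{GPSd}.
\item[(W4)] If $\Lambda\subset S^*B$ is closed, subanalytic and isotropic, then $\Mod\W(T^*B,\Lambda)$ is the category of sheaves on $B$ microsupported at infinity in $\Lambda$. Fibers corepresent stalks, and linking disks corepresent microstalks. Restriction of modules to an open subset of $B$ is restriction of sheaves, and restriction to a ribbon of $\Lambda$ is microlocalization \cite[Theorems 1.1 and 1.4, Proposition 1.3, diagram (1.4)]{GPSm}.
\end{itemize}
Categories of sheaves and modules are unbounded derived categories.

By (W2), Theorem \ref{thm:exist} comes down to finding a regular Lagrangian disk in $T^*D^n$ that represents the cone of multiplication by $p$. The disks of \cite{ASr,LS} come from Moore spaces embedded in $S^{n-1}$, and these do not exist for $n\le4$. We embed only the attaching circle of the Moore space, in $S^1\times S^{n-2}$. This gives a Lagrangian $S^1\times D^{n-1}$ with the right Floer cohomology. We then turn it into a disk using a canceling pair of Weinstein handles (Section \ref{sec:exist}).

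For Theorem \ref{thm:class}, we show that modules over $\W(X)$ form a full subcategory of the local systems on $M$, and that this subcategory is closed under tensor product with arbitrary local systems. Such a subcategory is determined by its stalks. This replaces the Koszul duality used in \cite{LS} (Section \ref{sec:class}).

For Theorem \ref{thm:four}, we describe finite-dimensional modules as the points of a scheme over $\Z$. If we ask only for unipotent monodromy and add an invariant flag, the resulting scheme is a union of cells that look the same in all characteristics. The Springer resolution then exhibits the cohomology of the original scheme as a direct summand. We borrow this combination of cells and Springer theory from Mellit's work on character varieties \cite{Mel} (Section \ref{sec:four}).

\begin{proof}[Proof of Corollary \ref{cor:list}]
Theorem \ref{thm:class} gives the possible categories. A ball realizes the zero category, and Theorem \ref{thm:exist} realizes the others for $n\ge3$. It remains to show that $P$ is empty if $n\le2$ and $\W(X)\not\cong0$.

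Let $n=2$. By Remark \ref{rem:cover} we may assume that $M$ is orientable, so that $X$ satisfies the hypotheses of Theorem \ref{thm:four}. The trivial rank one local system on $M$ is a finite-dimensional module over $\W(X;\overline\Q)$. Hence $\W(X;\overline\F_p)\not\cong0$ for all $p$, and $P$ is empty.

If $n=1$, then $X$ is not a union of disks, so it contains an exact embedded circle. This circle is Hamiltonian isotopic to the zero-section in $T^*S^1$, and is therefore a non-zero object of $\W(X;\F_p)$ for every $p$.
\end{proof}

\section{Existence in dimension at least six}\label{sec:exist}

\subsection{Constructing Lagrangian disks}

We regard the sector $T^*D^n$ as the standard ball stopped at the boundary of the zero-section $D^n$. As recalled in \cite[Section 2.1]{LS}, there is an equivalence $\Tw\W(T^*D^n,\partial D^n)\cong\Tw\Z$. It sends the fiber $T_0^*D^n$ to $\Z$, and it sends a Lagrangian $L$ to the unwrapped Floer complex $CF^*(D^n,L)$.

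\begin{proposition}\label{prop:disk}
Let $n\ge3$ and $m\ge1$. There is a Lagrangian disk $D_m\subset T^*D^n$, with Legendrian boundary disjoint from $\partial D^n$, such that:
\begin{enumerate}
\item after forgetting the stop, $(T^*D^n,D_m)$ is Weinstein homotopic to $(T^*D^n,D^n)$;
\item up to shift, $D_m\cong\cone(m\cdot\mathrm{id}_{T_0^*D^n})$ in $\Tw\W(T^*D^n,\partial D^n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: two Lagrangians with torsion Floer cohomology.}
Let $N=S^1\times\R^{n-1}$, with coordinates $(\theta,q)$. Give $T^*N$ the Liouville vector field $p_\theta\partial_{p_\theta}+\frac12(q\partial_q+p\partial_p)$. Since $n\ge3$, the circle
\[
\varphi\longmapsto\big(m\varphi,(\cos\varphi,\sin\varphi,0,\dots,0)\big)
\]
is embedded in $S^1\times S^{n-2}$. Let $U$ be a closed tubular neighborhood of it. Choose a function $g$ on $S^1\times S^{n-2}$ with regular value $0$ and $\{g\le0\}=U$. Choose $f\colon N\to\R$ equal to $|q|^2g(\theta,q/|q|)$ for $|q|\ge1$.

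Let $L_0$ be the zero-section and $L_1$ the graph of $df$. Both are conical at infinity. They are disjoint there, because $0$ is a regular value of $g$. We truncate $T^*N$ to a large Weinstein domain $Y_0$, so that $L_i\cong S^1\times D^{n-1}$. The graphs of $s\,df$ for $0\le s\le1$ form an isotopy from $L_0$ to $L_1$ through exact Lagrangians with Legendrian boundary.

Give $L_0$ and $L_1$ spin structures that correspond under this isotopy. Rescale $f$ and apply Floer's comparison with Morse theory, as in \cite[Lemma 3.3]{ASr}. Up to shift and the choice of sign convention, $HF^*(L_0,L_1)$ is then the cohomology of the pair $(S^1\times D^{n-1},U)$ or of its Lefschetz dual pair. The inclusion $U\to S^1\times D^{n-1}$ is homotopic to a map of circles of degree $m$. So in either case
\begin{equation}\label{eq:HF}
HF^*(L_0,L_1)\cong\Z/m,\quad\text{concentrated in one degree.}
\end{equation}

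\emph{Step 2: completing them to disks.}
Let $\gamma_0=S^1\times\{pt\}\subset\partial L_0$, with the product framing, and let $\gamma_1\subset\partial L_1$ be its image under the isotopy. These are framed isotropic circles. Attach thin Weinstein $2$-handles $h_0,h_1$ along them. Inside $h_i$, the Lagrangian $L_i$ extends by a Lagrangian $2$-handle tangent to the Liouville field \cite{EGL}. The result $\overline L_i$ is a disk, and
\begin{equation}\label{eq:std}
(Y_0\cup h_i,\overline L_i)\text{ is Weinstein homotopic to }(T^*D^n,D^n).
\end{equation}
For $i=0$ this is the handle decomposition of $T^*D^n$ induced by the decomposition of $D^n$ into $S^1\times D^{n-1}$ and a $2$-handle. The case $i=1$ follows using the isotopy. The unique spin structures of the two disks restrict to corresponding spin structures on $L_0$ and $L_1$, because the two framed circles correspond.

\emph{Step 3: a handle that cancels either $h_0$ or $h_1$.}
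Put $Y=Y_0\cup h_0\cup h_1$. The circles $\gamma_0,\gamma_1$ are homotopic in $\partial Y_0$. Capping a generic homotopy with parallel copies of the two cores gives a map $S^2\to\partial Y$ that meets each of the two belt spheres transversely in one point. We may take it to be an isotropic embedding near these points.

The grading of $T^*N$ extends over $h_i$, because $L_i$ has Maslov class zero and extends over $h_i$. So $2c_1(Y)=0$, and the contact distribution pulls back to a trivial bundle over $S^2$, of complex rank $n-1\ge2$. The bundle $TS^2\otimes\mathbb C$ is also trivial. It therefore embeds in the former bundle with trivial complement, extending the given embeddings near the two points.

By Gromov's relative, $C^0$-dense h-principle for isotropic immersions \cite[Chapter 7]{CE}, we can approximate the map by an isotropic immersion without creating new intersections with the belt spheres. Since $n\ge3$, we have $2+2<2n-1$ and $2+(n-1)<2n-1$. So a generic such immersion is an embedding and is disjoint from $\partial\overline L_0\cup\partial\overline L_1$. Attach a Weinstein $3$-handle $h$ along it, and extend the two disks by trivial cylinders.

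There is a single, transversely cut out, Liouville trajectory between the critical points of $h_i$ and $h$. By \cite[Proposition 12.22]{CE}, these two handles can be canceled by a Weinstein homotopy supported near their cores. That region is disjoint from $\overline L_{1-i}$. Canceling $h$ with $h_1$ and using \eqref{eq:std} identifies $(Y\cup h,\overline L_0)$ with $(T^*D^n,D^n)$. We define $D_m$ to be the image of $\overline L_1$. Canceling $h$ with $h_0$ instead proves (1).

\emph{Step 4: the isomorphism class.}
Outside $Y_0$ the two disks are disjoint, and the Liouville form vanishes on both. By the integrated maximum principle \cite[Lemma 7.2]{ASv}, no Floer strip leaves $Y_0$. So $HF^*(D^n,D_m)$ is given by \eqref{eq:HF}. A finite complex of free Abelian groups with this cohomology is quasi-isomorphic to a shift of $\Z\xrightarrow{m}\Z$. This proves (2).
\end{proof}

\subsection{Constructing subdomains}

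The passage from disks to subdomains is due to Lazarev and Sylvan \cite[Section 2.2]{LS}. We recall it to make clear that it needs only $n\ge3$.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $p$ be a prime. By Proposition \ref{prop:disk}(1), the stopped domain $T^*D^n$ is obtained from a stopped Weinstein domain $H_p'$ by attaching one critical handle with co-core $D_p$, away from the stop. For $n\ge3$, such a cobordism is Weinstein homotopic, in the complement of the stop, to a flexible cobordism followed by a smoothly trivial one. This is the main construction of \cite{Laz}, in the form used in \cite[Section 2.2]{LS}. Let $H_p$ be the union of $H_p'$ and the flexible part. Then
\[
H_p'\subset H_p\subset T^*D^n,
\]
both cobordisms are trivial along the stop, and the second is smoothly trivial.

Let $C_1,\dots,C_r$ be the critical co-cores of $X$. In the interior of the $i$th core, choose pairwise disjoint closed balls $B_{i,p}$, one for each prime. Each $T^*B_{i,p}$ is a subsector of $X$ whose fiber is isomorphic to $C_i$. Define $X_P$ by replacing $T^*B_{i,p}$ with $H_p$ for all $i$ and all $p\in P$. Define $X_P'$ in the same way using $H_p'$.

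If $Q\subset P$, then $X_Q$ is obtained from $X_P$ by attaching the smoothly trivial cobordisms $T^*B_{i,p}\setminus H_p$ for $p\in P\setminus Q$. Their attaching regions are disjoint, so they can be attached in any order. This proves (1) and (2).

Co-cores of flexible handles are zero objects. So by (W2), the functor $\Tw\W(X_P)\to\Tw\W(X_P')$ is an equivalence. Also by (W2), $\Tw\W(X)\to\Tw\W(X_P')$ is the quotient by the copies of the disks $D_p$. By Proposition \ref{prop:disk}(2), these are shifts of $\cone(p\cdot\mathrm{id}_{C_i})$. Since the $C_i$ generate, these cones generate $\cone(p\cdot\mathrm{id}_L)$ for every $L$. The quotient is therefore $\Tw\W(X)[1/P]$.
\end{proof}

\section{Classifying subdomains}\label{sec:class}

\subsection{Local systems}

Let $\Loc(M)$ be the category of locally constant sheaves of complexes on a connected manifold $M$. We impose no finiteness condition on the stalks.

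\begin{lemma}\label{lem:ideal}
Let $\cC\subset\Loc(M)$ be a non-zero full stable subcategory that is closed under limits, colimits, and tensor product with objects of $\Loc(M)$. Then there is a set of primes $P$ such that $\cC$ consists of the local systems on which all $p\in P$ act invertibly.
\end{lemma}

\begin{proof}
Let $\cC_0\subset\Mod\Z$ consist of the complexes $A$ whose constant local system $A_M$ lies in $\cC$. For $y\in M$, let $i_{y!}$ be the left adjoint of the stalk functor at $y$. Every local system $G$ satisfies
\[
i_{y!}(G_y)\cong G\otimes i_{y!}\Z,\qquad G\cong\colim_{y\in M}i_{y!}(G_y),
\]
where the colimit is over the homotopy type of $M$. By the second formula, $G\in\cC$ if every $i_{y!}(G_y)$ lies in $\cC$. The converse holds by the first formula. All stalks of $G$ are isomorphic, so membership in $\cC$ depends only on the stalk. That is, $G\in\cC$ if and only if $G_y\in\cC_0$.

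The subcategory $\cC_0$ is non-zero and closed under limits and colimits. By Neeman's classification of localizing subcategories \cite{Nee}, there is a non-empty set $T\subset\Spec\Z$ such that $\cC_0$ consists of the complexes $A$ with $A\otimes k(\mathfrak p)=0$ for all $\mathfrak p\notin T$. If $(p)\in T$, then $\cC_0$ contains every $\Z/p^j$, and hence their limit $\Z_p$. Since $\Z_p\otimes\Q\neq0$, it follows that $T$ contains the generic point. Take $P=\{p\mid(p)\notin T\}$.
\end{proof}

\subsection{Subdomains of cotangent bundles}

Let $X\subset T^*M$ be as in Theorem \ref{thm:class}. A primitive for the difference of the two Liouville forms lifts $X$ to a Liouville hypersurface in $J^1M$. We identify $J^1M$ with the part of $S^*(M\times\R)$ where the covector $\xi\,dx+\tau\,dt$ has $\tau>0$. Let $\Lambda$ be the lift of the skeleton of $X$. After a small deformation, $\Lambda$ is subanalytic \cite[Section 7]{GPSm}. It is compact and isotropic, and it projects injectively to $T^*M$.

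Let $\cS_\Lambda$ be the category of sheaves on $M\times\R$ that are microsupported at infinity in $\Lambda$ and vanish for $t\ll0$. For $t\gg0$, such a sheaf $F$ is pulled back from a local system $F_+$ on $M$.

\begin{lemma}\label{lem:model}
There are equivalences $\Mod\W(X)\cong\cS_\Lambda$ and $\Mod\W(T^*M)\cong\Loc(M)$ under which restriction of modules along the Viterbo functor is $F\mapsto F_+$.
\end{lemma}

\begin{proof}
We recall the definition of the Viterbo functor from \cite{GPSd,Syl}. Let $V$ be the sector $T^*M\times\mathbb C_{\mathrm{Re}\ge0}$, stopped at $X\times\{\infty\}$, or equivalently at its skeleton. The inclusion of a neighborhood of the stop induces an equivalence $\Tw\W(X)\cong\Tw\W(V)$. The Viterbo functor is the functor $\W(T^*M)\to\W(V)$ induced by a collar of the sector boundary, followed by the inverse of this equivalence.

For large $T$, we obtain $V$ from $(T^*(M\times[-T,T]),\Lambda)$ by removing the stop corresponding to the boundary $t=-T$. Its linking disks are the fibers near that boundary. By (W1) and (W4), $\Mod\W(V)\cong\cS_\Lambda$. The collar is the cotangent bundle of a neighborhood of $t=T$, so restriction to it is $F\mapsto F_+$.
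\end{proof}

For Weinstein subdomains, the next lemma follows from (W2). In general it is a form of Sylvan's theorem that the Viterbo functor is a homological epimorphism \cite{Syl}; see also \cite{NS}. We need it over $\Z$, so we include a proof, using the translation argument of Guillermou \cite{Gui}.

\begin{lemma}\label{lem:ff}
The functor $\cS_\Lambda\to\Loc(M)$, $F\mapsto F_+$, is fully faithful.
\end{lemma}

\begin{proof}
Let $F,G\in\cS_\Lambda$. On $M\times\R\times\R$ consider the maps $a(x,t,c)=(x,t)$, $b(x,t,c)=(x,t-c)$ and $q(x,t,c)=c$. Put
\[
K=q_*\,\mathcal Hom(a^*F,b^*G).
\]
The costalk of $K$ at $c$ is $\Hom(F,T_cG)[-1]$, where $T_c$ is translation by $c$ in the $t$ direction.

Covectors in the microsupport of $a^*F$ have the form $(\xi,\tau,0)$, and those for $b^*G$ have the form $(\xi,\tau,-\tau)$. In both cases $\tau>0$ unless the covector is zero. So the two microsupports meet only in the zero-section, and the estimates for $\mathcal Hom$ and for direct images apply \cite[Section 5.4]{KS}. (The map $q$ is not proper, but for bounded $c$ everything is independent of $t$ when $|t|$ is large.) They show that a non-zero covector of $K$ at $c$ is negative, and that it comes from two points of $\Lambda$ differing by translation by $c$. Since $\Lambda\to T^*M$ is injective, this forces $c=0$.

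Hence for each $c>0$ the maps
\[
\Gamma_{\{0\}}K\longrightarrow\Gamma_{[0,c]}K\longleftarrow\Gamma_{\{c\}}K
\]
are isomorphisms. They commute with restriction to the region $t\gg0$. So it suffices to prove that the restriction $\Hom(F,T_cG)\to\Hom(F_+,G_+)$ is an isomorphism for one large $c$.

Let $\pi\colon M\times\R\to M$ be the projection. For large $c$, the sheaf $T_cG$ is supported where $F=\pi^*F_+$. So $\Hom(F,T_cG)=\Hom(F_+,\pi_*T_cG)$. Finally, $\pi_*T_cG\to G_+$ is an isomorphism by the microlocal Morse lemma, because $G$ vanishes for $t\ll0$ and has $\tau\ge0$ on its microsupport.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Assume $\W(X)\not\cong0$, and let $\cC\subset\Loc(M)$ be the image of $\cS_\Lambda$. It is the image of a fully faithful restriction of modules, so it is closed under limits and colimits. If $F\in\cS_\Lambda$ and $E\in\Loc(M)$, then $F\otimes\pi^*E$ is locally a colimit of shifts of $F$. It therefore lies in $\cS_\Lambda$, and $(F\otimes\pi^*E)_+=F_+\otimes E$. By Lemma \ref{lem:ideal}, $\cC$ is the category of local systems of $\Z[1/P]$-modules for some set of primes $P$. This set is unique, since it consists of the primes $p$ with $\W(X;\F_p)\cong0$.

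We show that $P$ is finite. Let $F\in\cS_\Lambda$ correspond to the constant local system $\Q_M$. Each stalk functor on $\cS_\Lambda$ is corepresented by a compact object \cite[Section 4]{GPSm}. Compact objects of $\cC$ are retracts of finite complexes built from $i_{y!}\Z[1/P]$. So all stalks of $F$ are finite-dimensional over $\Q$.

The objects of $\cS_\Lambda$ are representations of the finite poset of a suitable stratification, subject to the vanishing of finitely many stalks and microstalks. Clearing denominators, we can write $F=F'\otimes\Q$, where $F'$ is a representation in perfect complexes over $\Z[1/\nu]$ for some integer $\nu\ge1$. After enlarging $\nu$, the finitely many vanishing conditions hold for $F'$, so $F'\in\cS_\Lambda$. The stalk of $F'_+$ is then a perfect complex over $\Z[1/\nu]$ that is rationally non-zero, and every $p\in P$ acts invertibly on it. Hence every $p\in P$ divides $\nu$.

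We have shown that $\Mod\W(X)$ and the category of modules over $\Tw\W(T^*M)[1/P]$ are the same full subcategory of $\Mod\W(T^*M)$. Passing to compact objects gives the first equivalence.

If $X$ is a Weinstein subdomain, then by (W2) both categories in the last assertion are quotients of $\Tw\W(T^*M)$ by sets of objects. These two sets have the same orthogonal $\cC$ in the category of modules. They therefore have the same split-closure, and the quotients agree.
\end{proof}

\begin{remark}\label{rem:cover}
Let $\widetilde M\to M$ be a finite connected covering, and let $\widetilde X\subset T^*\widetilde M$ be the preimage of $X$. Pullback and pushforward relate $\cS_\Lambda$ and $\cS_{\widetilde\Lambda}$, and they take non-zero sheaves to non-zero sheaves. So $X$ and $\widetilde X$ have vanishing wrapped category over the same fields, and they determine the same set $P$.
\end{remark}

\section{Dimension four}\label{sec:four}

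\subsection{Modules and matrices}

In this section, all Legendrian knots in $S^3$ have rotation number zero. For a link $\Lambda=\bigsqcup_i\Lambda_i$, let $X_\Lambda$ be the result of attaching Weinstein $2$-handles to $B^4$ along $\Lambda$. We give it its unique grading and the trivial background class.

\begin{lemma}\label{lem:noone}
For $X$ as in Theorem \ref{thm:four}, there is a link $\Lambda$ with $\Tw\W(X)\cong\Tw\W(X_\Lambda)$.
\end{lemma}

\begin{proof}
By attaching and canceling $1$-handles, we may assume that $X$ has one $0$-handle. For each $1$-handle, choose a Legendrian knot in the boundary of the subcritical part that passes once over this handle and over no other. Make these knots disjoint from each other and from the attaching link. Stabilize each of them at least once, so that its rotation number with respect to the volume form is zero.

Attach $2$-handles along these knots. The volume form extends, and the new handles cancel the $1$-handles. The new co-cores are zero objects, since the attaching circles are stabilized. (In terms of (W4), the two connecting maps between the three microstalks of a zigzag are isomorphisms with null-homotopic composite, so the linking disk vanishes.) The lemma follows from (W2).
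\end{proof}

Put the front of $\Lambda\subset J^1\R$ in plat position. Thus there are $2N$ strands, and the left cusps and the right cusps each join positions $2a-1$ and $2a$, for $1\le a\le N$. In between there are crossings $j=1,\dots,m$, where the $j$th exchanges positions $k_j$ and $k_j+1$. Fix a Maslov potential.

Let $V=(V_i)$ be a collection of finitely generated free graded Abelian groups, one for each component. To each strand of $\Lambda_i$ attach a copy of $V_i$, shifted by the Maslov potential. We shift so that at every cusp the identity map from position $2a$ to position $2a-1$ has degree one. Let $C_j$ be the sum of the $2N$ copies just after the $j$th crossing. Let $d_0$ be the differential on $C_0$ formed by the identity maps at the left cusps.

Given degree zero maps $A_j$ from summand $k_j+1$ to summand $k_j$ of $C_{j-1}$, define
\[
g_j=S_j(1+A_j)\colon C_{j-1}\to C_j,\qquad d_j=g_jd_{j-1}g_j^{-1},
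\]
where $S_j$ exchanges the two summands. Let $u_a$ be the block of $d_m$ from position $2a$ to position $2a-1$. We view it as a degree zero endomorphism of the relevant $V_i$.

Let $\cM$ be the affine scheme over $\Z$ of tuples $(A_1,\dots,A_m)$ for which every $d_j$ is strictly block upper triangular and every $u_a$ is invertible. Let $G_i$ be the group scheme of degree-preserving automorphisms of $V_i$. Travel once around $\Lambda_i$, starting at a chosen left cusp, and compose the maps $u_a^{\pm1}$ met on the way. The exponent is $+1$ when we pass from position $2a$ to position $2a-1$. This defines a morphism $t_i\colon\cM\to G_i$.

\begin{lemma}\label{lem:matrices}
There are signs $\varepsilon_i\in\{\pm1\}$, independent of $V$, with the following property. For any field $k$, the category $\W(X_\Lambda;k)$ has a module with cohomology $V_i\otimes k$ on the $i$th co-core for all $i$ if and only if
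\[
\cM_\varepsilon=\{t_i=\varepsilon_i\cdot\mathrm{id}\text{ for all }i\}\subset\cM
\]
has a $k$-point.
\end{lemma}

\begin{proof}
The sector $T^*D^2$ is $B^4$ stopped at an unknot, whose linking disk is a fiber near the boundary. So by (W1) and (W4), modules over $\W(B^4,\Lambda)$ are compactly supported sheaves on $\R^2$ microsupported in $\Lambda$. Restricting such a module to the ribbon $T^*\Lambda_i$ gives a local system on the circle $\Lambda_i$. By (W3), a module over $\W(X_\Lambda)$ is such a sheaf together with extensions of these local systems over the core disks. Their stalks are the values of the module on the co-cores. Over a field, an extension exists exactly when the monodromy $\tau_i$ is the identity on cohomology.

We now use the combinatorial description of these sheaves from \cite[Section 3]{STZ}. On a generic vertical line, a sheaf is an acyclic complex with a filtration of length $2N$ whose graded pieces are the microstalks. We number the positions in the direction of the filtration. Over a field, we may replace this complex by the sum of the cohomologies of its graded pieces, with a strictly block triangular differential.

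The filtered complex extends over the left cusps exactly when each subquotient formed by positions $2a-1,2a$ is acyclic. A triangular change of basis then puts it in the form $(C_0,d_0)$. An extension across the $j$th crossing is a splitting of the subquotient formed by positions $k_j,k_j+1$. A splitting exists exactly when the block of $d_{j-1}$ between these positions vanishes, which is the condition for $d_j$ to be strictly block triangular. It is then the graph of a map $-A_j$, and the new filtered complex is $(C_j,d_j)$. Finally, the sheaf extends over the right cusps exactly when all $u_a$ are invertible. So every sheaf with microstalks $V\otimes k$ comes from a point of $\cM(k)$, and every point gives such a sheaf.

The microlocal monodromy is computed by following the graded pieces through the splittings at crossings and the connecting maps at cusps \cite[Section 5.1]{STZ}. It therefore equals $t_i$, up to a sign that does not depend on the sheaf. By (W4), restriction to the ribbon is microlocalization followed by an autoequivalence of $\Mod\Z[t^{\pm1}]$ that preserves the free module up to shift. Such an autoequivalence is induced by a substitution $t\mapsto\pm t^{\pm1}$. Hence $\tau_i$ is conjugate to $\varepsilon_it_i^{\pm1}$ for a fixed sign $\varepsilon_i$.
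\end{proof}

\subsection{Cells}

Fix an ordered homogeneous basis of each $V_i$. We call the basis vectors \emph{sheets}. We write $i(v)$ for the component to which a sheet $v$ belongs, and picture $v$ as a parallel copy of the front of $\Lambda_{i(v)}$.

Let $\cY\subset\cM$ be the subscheme on which every $u_a$ is upper triangular and every diagonal entry of $t_i$ equals $\varepsilon_i$. Let $r_i$ be the number of right cusps of $\Lambda_i$. For a set of sheets $\Gamma$, put
\[
\eta_i=(-1)^{r_i+1}\varepsilon_i,\qquad\eta_\Gamma=\prod_{v\in\Gamma}\eta_{i(v)}.
\]
By a \emph{stratification} we mean a decomposition obtained by repeatedly splitting a scheme into a closed subscheme and its open complement.

The next proposition is a version over $\Z$ of the decomposition of augmentation varieties by normal rulings, due to Henry and Rutherford \cite{HR}. It rests on Barannikov's normal form \cite{Bar}.

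\begin{proposition}\label{prop:cells}
The scheme $\cY$ has a finite stratification with the following property. For each stratum there is a partition of the set of sheets into classes $\Gamma$, such that the stratum is isomorphic to a product
\[
\mathbb G_m^\alpha\times\mathbb A^\beta\times\Spec\big(\Z/(\eta_\Gamma-1\text{ for all }\Gamma)\big).
\]
\end{proposition}

\begin{proof}
Order the basis of $C_j$ first by position and then by sheet. Write $S_j$ as a reduced product of adjacent transpositions. Then $g_j$ is a product of matrices $sE(x)$. Here $s$ exchanges adjacent basis vectors $e_l,e_{l+1}$, the matrix $E(x)$ sends $e_{l+1}$ to $e_{l+1}+xe_l$, and $x$ runs through the entries of $A_j$. If the two vectors have different degrees, then $x=0$.

The diagonal blocks of $d_{j-1}$ vanish. So $d_j$ is strictly block triangular exactly when the differential is a strictly upper triangular matrix after each of these factors.

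\emph{Normal forms.}
Say that a differential $\delta$ is in \emph{normal form} if the basis is divided into pairs $(e_l,e_{l'})$ with $l<l'$, such that $\delta e_l=0$ and $\delta e_{l'}=ce_l$ for a unit $c$. We call $e_{l'}$ the source and $e_l$ the target. We call $c^{(-1)^{|e_{l'}|}}$ the \emph{weight} of the pair.

We choose the parameters $x$ one at a time. We maintain a stratification by products of copies of $\mathbb G_m$ and $\mathbb A^1$ such that, on each stratum, the current differential is $d=b\delta b^{-1}$. Here $\delta$ is in normal form, and $b$ is a degree-preserving unipotent upper triangular matrix of regular functions. At the start, $d_0$ is in normal form with all weights equal to $1$.

Consider the next factor $sE(x)$. The new differential is strictly upper triangular exactly when the $(l,l+1)$ entry of $d$ vanishes, and this entry equals that of $\delta$. So we discard the stratum if $e_l,e_{l+1}$ form a pair. Otherwise there is no condition.

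Write $b=E(x_0)b'$, where $b'$ has zero $(l,l+1)$ entry. Conjugation by $sE(x+x_0)$ takes $b'$ to another unipotent upper triangular matrix. After translating $x$, we may therefore assume $d=\delta$. If $e_l,e_{l+1}$ have different degrees, the new differential $s\delta s$ is in normal form with the same weights.

Suppose the degrees agree, and let $E^-(x)$ be the transpose of $E(x)$. There is a unipotent upper triangular matrix $h(x)$, acting only on the partners of $e_l$ and $e_{l+1}$, such that one of the following holds:
\begin{itemize}
\item[(a)] $h(x)E(x)$ commutes with $\delta$;
\item[(b)] $h(x)E^-(x)$ commutes with $\delta$.
\end{itemize}
Indeed, if both vectors are sources or both are targets, then each of $E(x)$ and $E^-(x)$ is compensated by an elementary matrix on the two partners, and one of these two matrices is upper triangular. If $e_l$ is a target and $e_{l+1}$ is a source, then (a) holds with $h=1$. In the opposite case, (b) holds with $h=1$.

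In case (a), the new differential is $h(x)^{-1}(s\delta s)h(x)$. The stratum is multiplied by $\mathbb A^1$, and the weights do not change.

In case (b), we split the line into $\{x=0\}$ and $\mathbb G_m$. For $x=0$ the new differential is $s\delta s$. For invertible $x$ we use the identity
\[
sE(x)=E(1/x)\,D\,E^-(1/x),\qquad D=\mathrm{diag}(-1/x,\,x).
\]
It shows that the new differential is conjugate to $D\delta D^{-1}$ by a unipotent upper triangular matrix. We call this outcome a \emph{switch}. At a switch the pairs stay in place. The weights of the two pairs involved are multiplied by $y$ and $-y^{-1}$, where $y=x^{\pm1}$. This completes the induction.

\emph{The equations at the right cusps.}
At the end, $u_a$ is the corresponding block of $\delta$, multiplied on both sides by unipotent upper triangular matrices. So the $u_a$ are all invertible and upper triangular exactly when $\delta$ pairs each sheet in position $2a$ with the same sheet in position $2a-1$. We discard the other strata. On those that remain, each pair can be followed from a left cusp to a right cusp of some sheet.

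The direction of travel through a cusp is determined by the parity of the Maslov potential. Hence the diagonal entry of $t_i$ at a sheet $v$ is, up to inversion, the product of the weights of the pairs that end on $v$. The equations for $\cY$ say that this product equals $\varepsilon_{i(v)}$.

Form a graph with a vertex for each sheet and an edge for each switch. The edge joins the sheets on which the two pairs involved end. Its variable contributes $y$ to the equation at one endpoint and $-y^{-1}$ to the equation at the other. Solve the equations along a spanning forest. This eliminates the variables of the forest and leaves one equation for each connected component $\Gamma$ of the graph, namely
\begin{equation}\label{eq:sign}
(-1)^{\#\{\text{switches in }\Gamma\}}=\prod_{v\in\Gamma}\varepsilon_{i(v)}.
\end{equation}

It remains to count the switches modulo $2$. Label each segment of a sheet by the component of the graph in which its pair ends. This label does not change at crossings or at cusps, so it is the component containing that sheet. Thus the sheets in $\Gamma$ are exactly the union of the segments labeled $\Gamma$.

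Orient the sheets by the parity of the degree. Smoothing a switch respects orientations, so it changes the number of closed curves by one. Smoothing all switches in $\Gamma$ turns $|\Gamma|$ curves into one curve for each pair, and there are $\sum_{v\in\Gamma}r_{i(v)}$ pairs. So the number of switches is congruent to $\sum_{v\in\Gamma}(r_{i(v)}+1)$, and \eqref{eq:sign} says that $\eta_\Gamma=1$.
\end{proof}

\subsection{Signs}

If some $\eta_\Gamma$ were $-1$, the corresponding stratum would exist only in characteristic two. We rule this out by testing the signs on Lagrangian spheres. Call a link \emph{planar} if it bounds a connected genus zero Lagrangian surface in $B^4$.

\begin{lemma}\label{lem:planar}
Every link $\Lambda$ is contained in a link $\Lambda^+$ such that each component of $\Lambda$ is a sum, modulo $2$, of planar sublinks of $\Lambda^+$.
\end{lemma}

\begin{proof}
Consider the $\Z/2$-vector space generated by all Legendrian knots of rotation number zero, modulo the relation that the components of each planar link sum to zero. We show that every knot is zero in this space. This suffices. Only finitely many knots occur in the relations needed for $\Lambda$, and a small generic perturbation fixing $\Lambda$ makes them disjoint while keeping the relevant links planar.

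The standard unknot bounds a disk, so it is zero. A knot $K$ and a small Reeb push-off $K^+$ together bound an annulus. The same holds with $K^+$ replaced by any sufficiently close knot. By subdividing an isotopy, we see that Legendrian isotopic knots are equal.

Suppose that ambient surgery along a Legendrian arc splits $K$ into two knots $K',K''$ of rotation number zero. Choose the arc disjoint from a push-off $K^+$. Attaching the Lagrangian $1$-handle of the surgery \cite{DR} to the annulus shows that $K^+\cup K'\cup K''$ is planar. So $K=K'+K''$.

Now suppose that $K_0$ and $K_1$ differ by passing through a double point. Choose a surgery arc, away from the double point, that splits the knot into two components with one branch of the double point on each. Stabilizing the arc changes the rotation numbers of the two components by $\pm1$ and $\mp1$, so we can make both vanish. The components obtained from $K_0$ are individually Legendrian isotopic to those obtained from $K_1$. Hence $K_0=K_1$.

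By the h-principle for Legendrian immersions, every knot of rotation number zero is joined to the standard unknot by isotopies and finitely many such passages.
\end{proof}

\begin{lemma}\label{lem:signs}
Form the signs $\eta_i$ using a plat front of $\Lambda^+$. Then $\eta_i=1$ for every component of $\Lambda$.
\end{lemma}

\begin{proof}
Let $\bigcup_{i\in I}\Lambda_i$ be a planar sublink of $\Lambda^+$. Capping its filling with the cores gives a Lagrangian sphere in $X_{\Lambda^+}$, which is automatically a brane. It meets the $i$th co-core once if $i\in I$ and is disjoint from it otherwise. So it gives a module over $\Q$ for which $V_i$ has rank one when $i\in I$ and is zero otherwise.

By Lemma \ref{lem:matrices}, $\cM_\varepsilon$ has a $\Q$-point for this $V$. Here $\cM_\varepsilon=\cY$, because all ranks are at most one. On the stratum containing this point, $\eta_\Gamma=1$ for every class $\Gamma$. Multiplying over $\Gamma$ gives $\prod_{i\in I}\eta_i=1$. Now apply Lemma \ref{lem:planar}.
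\end{proof}

\subsection{From unipotent to trivial monodromy}

Fix a prime $p$ and work over $S=\Spec\Z_{(p)}$. The group $G=\prod_iG_i$ is a product of general linear groups. Let $\mathcal B$ be its flag scheme, of relative dimension $e$, and let $w$ be the order of its Weyl group. Let $\widetilde U$ be the scheme of pairs consisting of a flag and a unipotent element preserving it. The projection $\rho\colon\widetilde U\to G$ is proper. Let $\iota\colon S\to G$ be the identity section.

We use \'etale sheaves with coefficients in $\F=\Z/\ell$, where the prime $\ell$ does not divide $pw$. The following is a standard part of Springer theory \cite{BM}. We give the proof because we need it over $S$.

\begin{lemma}\label{lem:springer}
The complex $\iota_*\F(-e)[-2e]$ is a direct summand of $R\rho_*\F$.
\end{lemma}

\begin{proof}
The scheme $\widetilde U$ is isomorphic to the cotangent bundle of $\mathcal B$, and the fiber of $\rho$ over the identity is the zero-section. Pullback to $\mathcal B$ followed by the Gysin map of the zero-section gives a morphism $\iota_*\F(-e)[-2e]\to R\rho_*\F$. Restriction to the zero-section followed by the trace map of $\mathcal B\to S$ gives a morphism back. The composite is multiplication by the Euler number of $T^*\mathcal B$. This is $(-1)^ew$, which is a unit in $\F$.
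\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Choose $\Lambda\subset\Lambda^+$ as in Lemmas \ref{lem:noone} and \ref{lem:planar}. By (W2), modules over $\W(X;k)$ are the modules over $\W(X_{\Lambda^+};k)$ that vanish on the additional co-cores. So we form $\cM$ for the link $\Lambda^+$, with $V_i=0$ on the additional components. By Lemma \ref{lem:matrices} and the Nullstellensatz, it suffices to prove the following for each such $V$ and each prime $p$: the generic fiber of $\cM_\varepsilon\to S$ is empty if and only if the special fiber is empty.

Call an $S$-scheme $f\colon Z\to S$ \emph{good} if the cohomology sheaves of $Rf_!\F$ are locally constant. Products of copies of $\mathbb G_m$ and $\mathbb A^1$ are good. By the excision triangle, a scheme with a stratification by good schemes is good. Lemma \ref{lem:signs} shows that every $\eta_\Gamma$ equals $1$. So by Proposition \ref{prop:cells}, $\cY$ is good, and so is its product with any affine space.

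Let $\widetilde\cM$ be the pullback of $\rho$ along $(\varepsilon_it_i)_i\colon\cM\to G$. A point of $\widetilde\cM$ is a point of $\cM$ together with, for each $i$, a graded flag in $V_i$ for which $\varepsilon_it_i$ is unipotent upper triangular. Transporting this flag around $\Lambda_i$ by the maps $u_a^{\pm1}$ gives a flag at every left cusp. This defines a morphism from $\widetilde\cM$ to the product $\mathcal F$ of the flag schemes at the left cusps. Its fiber over the standard flags is $\cY$.

For each left cusp of $\Lambda_i$, the group $G_i$ acts on $\widetilde\cM$ by changing basis along the two strands that leave this cusp. The morphism to $\mathcal F$ is equivariant for the product of these groups. Each Schubert cell of $\mathcal F$ lifts to this product, so the preimage of the cell is isomorphic to the product of the cell with $\cY$. Hence $\widetilde\cM$ is good.

Pull back Lemma \ref{lem:springer} to $\cM$ and apply proper base change. This shows that the direct image with compact supports of $\cM_\varepsilon\to S$ is, up to shift and twist, a direct summand of that of $\widetilde\cM\to S$. So $\cM_\varepsilon$ is good, and its two geometric fibers have isomorphic compactly supported cohomology. A variety over an algebraically closed field is non-empty exactly when this cohomology is non-zero, as one sees in the top degree. The theorem follows.
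\end{proof}

\end{document}
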